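\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Strategy changes in graphical potential games]{Optimal bounds on strategy changes in graphical potential games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how often one player can change her strategy along a better-response path of a graphical potential game with payoffs in $\{0,\ldots,K\}$. If $S_r$ players are at distance $r$ from her, the answer is at most $K\sum_r(1-1/K)^rS_r$. A rounded form of this bound is the exact worst case for every $K$ and all $S_1,\ldots,S_R\geq2$.

On every graph of finite exponential growth rate we locate the least $K$ that allows unboundedly many changes, with an error term of optimal order. We also improve the bound of Babichenko and Tamuz in its original parameters, and show that subexponential growth is necessary and sufficient for convergence in all games with bounded integer payoffs.
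\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

In a finite potential game~\cite{MS}, every sequence of unilateral improvements ends. If the game is also graphical~\cite{KLS}, so that players interact only with their neighbors in a graph, one can hope that each player moves only a few times, however large the graph is.

Babichenko and Tamuz~\cite{BT} proved a theorem of this kind. They showed that the potential is a sum of local potentials, one for each maximal clique. Suppose that these are integer valued and bounded in absolute value by $M$, and that each player lies in at most $D$ maximal cliques. Then, by \cite[Theorems 5.3 and 6.3]{BT}, a player $k$ updates her strategy at most
\begin{equation}\label{eq:BT}
2DM\sum_{r=0}^\infty\Big(1-\frac1{2DM}\Big)^rS_r
\end{equation}
times, where $S_r$ is the number of players at distance $r$ from $k$. They also showed, using binary trees, that some restriction on growth is needed.

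Our aim is to find the optimal form of this theorem. The parameter we use is $K$, the most by which a player can change her own integer payoff. Under the assumptions above $K\leq 2DM$, and $K$ can be much smaller, since $D$ can be exponential in the degree. We prove the following.
\begin{enumerate}
\item The bound \eqref{eq:BT} holds with $K$ in place of $2DM$, with no assumption on cliques or local potentials. After rounding, it is \emph{exactly} attained for every $K$ and all sphere sizes $S_1,\ldots,S_R\geq2$ (Theorem~\ref{thm:exact}).
\item Write the exponential growth rate of a graph as $(1-1/\kappa)^{-1}$. On \emph{every} graph with $1<\kappa<\infty$, the least $K$ that allows unboundedly many updates lies between $\kappa$ and $\kappa+O(\sqrt\kappa)$. The order of the error term cannot be improved (Theorems~\ref{thm:threshold} and~\ref{thm:trees}).
\item In \eqref{eq:BT} itself, the base can be lowered to $1-1/Q$, where $Q=(D-1)M+1$ for odd $D$ and $Q=DM$ for even $D$. This is optimal for odd $D$. For even $D$ we prove optimality only up to an error of $O(\sqrt Q)$ in $Q$ (Theorems~\ref{thm:DM} and~\ref{thm:DMsharp}).
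\item On an infinite graph, every player stops updating in every game with bounded integer payoffs if and only if the graph has subexponential growth (Theorem~\ref{thm:iff}).
\end{enumerate}

For the first bound we compare each step with the same step taken after all players closer to $k$ are reset to their initial strategies. For the lower bounds we view potential as a commodity that is carried towards $k$, at a cost of one unit per move.

\subsection{Related Literature.}

The closest work is~\cite{BT}, and we know of no later improvement of \eqref{eq:BT}. Ortiz~\cite{Ortiz} independently obtained the decomposition into local potentials. Neuman and Tuschmann~\cite{NT} study potential games on unimodular random graphs.

Discounting an energy by distance is an idea from majority dynamics; see Moran~\cite{Moran}, Ginosar and Holzman~\cite{GH}, Tamuz and Tessler~\cite{TT}, and Maldonado et al.~\cite{MMRT}. For odd degrees at most $d$, the base obtained there is $(d-1)/(d+1)$, because fewer than half of a player's neighbors can oppose her move. Theorem~\ref{thm:DM} combines this observation with the proof in~\cite{BT}. Tamuz and Tessler ask for a necessary and sufficient geometric condition for majority dynamics to stabilize. Theorem~\ref{thm:iff} answers the analogous question for the class of all bounded integer games, but not theirs.

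Balliu et al.~\cite{Balliu} use the ratio of the largest to the smallest improvement, the analogue of $K$, in distributed algorithms for local potential problems. Their results concern round complexity and the locality of improvements.

\section{Example.}

The following game explains the base $1-1/K$. It adapts the waves of \cite[Example 5.7]{BT}.

Fix $K\geq2$, and arrange the players in layers $0,\ldots,R$, with $k$ alone in layer $0$. Join each player in layer $r<R$ to $K$ players in layer $r+1$, so that each player in layer $r+1$ has between $1$ and $K-1$ neighbors in layer $r$. This can be done with layers whose sizes grow like $(1-1/K)^{-r}$.

Each player picks a number in $\{0,\ldots,R\}$. An edge costs each of its ends one unit if the outer player's number exceeds the inner player's. Raising one's number can only help on outer edges and only hurt on inner ones, so no deviation changes a player's payoff by more than $K$.

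Start with every player in layer $r$ playing $r$. For $t=1,\ldots,R$, let layers $t-1,t-2,\ldots,0$, in this order, raise their numbers from $t-1$ to $t$. Each mover gains $K$ on her outer edges and loses at most $K-1$ on her inner edges. Thus every move is an improvement, and $k$ moves $R$ times.

\section{Definitions.}

\subsection{Graphs.}
Throughout, $G$ is a connected, locally finite graph, possibly infinite, with a distinguished vertex $k$. The number of vertices at distance $r$ from $k$ is $S_r$. The \emph{growth rate} of $G$ is $\gamma=\limsup_rS_r^{1/r}$. It does not depend on $k$, and the growth is \emph{subexponential} if $\gamma\leq1$.

\subsection{Games.}
Each vertex $i$ is a player with a finite strategy set and a payoff function $u_i$. The game is \emph{graphical} on $G$ if $u_i$ depends only on the strategies of $i$ and her neighbors. A \emph{potential} is a function $\Phi$ with $\Phi(b)-\Phi(a)=u_i(b)-u_i(a)$ whenever the profiles $a,b$ differ only at $i$. When $G$ is infinite, we call a game a potential game if it has a potential whenever all but finitely many strategies are held fixed. This includes the generalized graphical potential games of~\cite{BT}.

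\begin{definition}
Let $K$ be a positive integer. A \emph{$K$-game} on $G$ is a graphical potential game in which $u_i(b)-u_i(a)\in\{-K,\ldots,K\}$ whenever $a,b$ differ only at $i$.
\end{definition}

Subtracting $\min_{a_i}u_i$ from $u_i$ shows that, up to strategic equivalence, these are the graphical potential games with payoffs in $\{0,\ldots,K\}$.

We construct games by writing $\Phi$ as a formal sum of terms, each depending on the players of one clique. The payoff $u_i$ is then the sum of the terms that involve $i$. Players not used in a construction have a single strategy.

\subsection{Better-response paths.}
A \emph{better-response path} is a finite or infinite sequence of profiles in which each step changes one player's strategy and strictly increases her payoff. We denote by $U_K(G,k)$ the supremum of the number of updates by $k$, over all $K$-games on $G$ and all their better-response paths.

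\section{The exact bound.}

Let $\lambda=1-1/K$. Given $S_0=1,S_1,\ldots,S_R$, define
\[
F_{R+1}=0,\qquad F_r=KS_r+\lfloor\lambda F_{r+1}\rfloor\quad(0\leq r\leq R).
\]

\begin{theorem}\label{thm:exact}
\begin{enumerate}
\item In any $K$-game, along any better-response path on which only players within distance $R$ of $k$ move, $k$ updates at most $F_0$ times. Consequently, for every graph,
\[
U_K(G,k)\leq K\sum_{r=0}^\infty\Big(1-\frac1K\Big)^rS_r.
\]
\item For every $K$ and all integers $S_1,\ldots,S_R\geq2$, there is a finite graph with exactly these sphere sizes for which $U_K(G,k)=F_0$.
\end{enumerate}
\end{theorem}

\begin{example}
The game with red and blue edges on the square grid in \cite[Example 5.4]{BT} is a $4$-game, and $S_r\leq4r$ for $r\geq1$. The bound given there is $1792$. Theorem~\ref{thm:exact} gives $196$, for this and every other $4$-game on the grid.
\end{example}

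\subsection{Proof of the upper bound.}\label{sec:upper}
It suffices to consider a finite path, from a profile $o$ to a profile $z$. Fix the strategies of the players at distance greater than $R$, and let $\Phi$ be a potential for the others. For a profile $a$, let $a^{[j]}$ be the profile obtained by resetting all players at distance less than $j$ from $k$ to their strategies in $o$.

For a step $a\to b$ by a player at distance $r$, define its \emph{gain} $g$ and its \emph{virtual gain} $p$ by
\[
g=\Phi(b)-\Phi(a)\geq1,\qquad p=\Phi(b^{[r]})-\Phi(a^{[r]})\leq K.
\]
Let $\Gamma_r$ and $P_r$ be the sums of $g$ and of $p$ over all steps at distance $r$. Then $P_r\leq K\Gamma_r$, and $P_0=\Gamma_0$ is at least the number of updates by $k$.

For the step above, $\Phi(b^{[j]})-\Phi(a^{[j]})$ equals $g$ if $j<r$, because neither the mover nor her neighbors are reset. It equals $p$ if $j=r$, and $0$ if $j>r$. Summing along the path gives
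\[
\Phi(z^{[j]})-\Phi(o)=P_j+\sum_{r>j}\Gamma_r.
\]
The profiles $z^{[j]}$ and $z^{[j+1]}$ differ in at most $S_j$ coordinates, so their potentials differ by at most $KS_j$. Hence
\begin{equation}\label{eq:rec}
P_j\leq KS_j+P_{j+1}-\Gamma_{j+1}.
\end{equation}
The integer $P_{j+1}-\Gamma_{j+1}$ is at most $\lambda P_{j+1}$. Since $P_{R+1}=0$, backward induction gives $P_j\leq F_j$ for all $j$. \qed

\medskip
Integrality was used only for rounding and for $g\geq1$. Suppose that payoffs are real, deviations change them by at most $K$, and each step gains at least $\varepsilon\in(0,K]$. The same proof then gives the bound $(K/\varepsilon)\sum_r(1-\varepsilon/K)^rS_r$.

\subsection{Proof of attainment.}\label{sec:attain}
Take disjoint layers $V_0=\{k\},V_1,\ldots,V_R$ with $|V_r|=S_r$, and make each $V_r\cup V_{r+1}$ a clique. We first describe a process, and then a game that follows it.

Layer $r$ has a tank, which initially holds $KS_r$ units, and a list of withdrawals to make from it. The list of layer $0$ consists of $F_0$ ones. For $r\geq1$ it consists of $\lceil F_r/K\rceil$ integers in $[1,K]$ with sum $F_r$. When layer $r\geq1$ withdraws $p$ units, it deposits $p-1$ in tank $r-1$. Its deposits total $\lfloor\lambda F_r\rfloor$, so the total supply of each tank equals the sum of its list.

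At each step, the innermost layer whose tank covers its next withdrawal makes that withdrawal. All lists are completed, because the outermost unfinished layer can always move. Tank $r$ receives a positive deposit only when it cannot cover its own next withdrawal. Just afterwards it therefore holds at most $2K-2$, and at most $K-1$ if $r=0$. Let $e_r(t)$ be its level at time $t$. Since $S_1,\ldots,S_R\geq2$, the level stays in $[0,KS_r]$, and it rises by at most $KS_{r+1}$ over any time interval. Here $V_{R+1}=\emptyset$ and $S_{R+1}=0$.

Let the players in each layer make its withdrawals in cyclic order, and let $a_i(t)$ count those made by $i$ up to time $t$. The strategies of $i$ are the values of this counter. Put
\[
\rho_r(a,b)=\#\{i\in V_r:b_i<a_i\}+\#\{i\in V_{r+1}:b_i>a_i\}.
\]
We claim that for all times $t,t'$,
\begin{equation}\label{eq:lip}
e_r(t')\leq e_r(t)+K\rho_r(a(t),a(t')).
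\end{equation}
If $t<t'$ and layer $r+1$ moves $n$ times in between, then $\rho_r=\min(n,S_{r+1})$, and the level rises by at most $K\min(n,S_{r+1})$. If $t'<t$ and layer $r$ moves $n$ times in between, then $\rho_r=\min(n,S_r)$, and the level falls by at most $K\min(n,S_r)$. This proves \eqref{eq:lip}.

As in McShane's extension theorem~\cite{McShane}, define
\[
\psi_r(b)=\min_t\big[e_r(t)+K\rho_r(a(t),b)\big],\qquad\Phi=-\sum_r\psi_r.
\]
The function $\psi_r$ depends only on the clique $V_r\cup V_{r+1}$. Raising the strategy of $i\in V_r$ changes $\psi_r$ by an integer in $[-K,0]$, changes $\psi_{r-1}$ by an integer in $[0,K]$, and changes no other term. So this is a $K$-game. By \eqref{eq:lip}, $\psi_r(a(t))=e_r(t)$, and so every step raises $\Phi$ by one. Thus $(a(t))$ is a better-response path on which $k$ updates $F_0$ times. \qed

\section{Better-response paths on a given graph.}

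Theorem~\ref{thm:exact} is exact for the worst graph with given sphere sizes. We now show that it is close to the truth on every graph. The first result loses a factor of four in $K$.

\begin{theorem}\label{thm:every}
For every $G$, $k$ and integer $m\geq1$, there is a $4m$-game on $G$ with a better-response path on which $k$ updates at least
\[
m\sum_{r=0}^\infty\Big(1-\frac1{m+1}\Big)^rS_r
\]
times. If the series diverges, she updates infinitely often.
\end{theorem}

At the threshold between bounded and unbounded behavior the factor of four disappears. Suppose that $1<\gamma<\infty$, and define $\kappa$ by $1-1/\kappa=1/\gamma$. Let $K_c$ be the least $K$ for which $U_K(G,k)=\infty$.

\begin{theorem}\label{thm:threshold}
For every graph with $1<\gamma<\infty$,
\[
\kappa\leq K_c\leq(\sqrt\kappa+9)^2.
\]
\end{theorem}

The lower bound is sharp for every $\gamma$. Indeed, $F_0\geq(K-1)\sum_{r\leq R}\lambda^rS_r$, so the infinite version of the graph in Section~\ref{sec:attain}, with $S_r=\lceil\gamma^r\rceil$, has $K_c=\lceil\kappa\rceil$. The upper bound is sharp apart from the constant.

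\begin{theorem}\label{thm:trees}
There is a constant $c_0>0$, and there are trees of maximum degree three with arbitrarily large $\kappa$, for which $K_c\geq\kappa+c_0\sqrt\kappa$.
\end{theorem}

In particular, $K_c$ is not a function of the growth rate. Theorem~\ref{thm:trees} is proved in Appendix~\ref{sec:trees}.

\subsection{Schedules.}
Let $T$ be a locally finite tree rooted at $k$, with each non-root vertex labeled \emph{heavy} or \emph{light}. Every vertex has a \emph{main tank} of capacity $c$ and a \emph{side tank} of capacity $s$. In a \emph{move}, a vertex withdraws an integer $p\geq1$ from one of its tanks. Unless it is the root, it deposits $p-1$ with its parent: in the main tank if the mover is heavy, and in the side tank if it is light. A \emph{$(c,s)$-schedule} consists of integer initial levels and a sequence of moves that keeps each level between zero and its capacity.

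\begin{lemma}\label{lem:realize}
Suppose that each vertex has at most one heavy child. Consider a $(c,s)$-schedule that is finite or has $c=0$. Then some $(c+2s)$-game on $T$ has a better-response path with the same sequence of movers.
\end{lemma}

\begin{proof}
Let the strategy $x_v$ count the moves made by $v$. Let $O_v(x)$ be the amount that $v$ takes from its main tank in its first $x$ moves. Let $I_v(y)$ be the initial level of that tank plus the deposits made in the first $y$ moves of the heavy child $w$, if there is one. Let $\chi_v$ be $I_v(x_w)-O_v(x_v)$, truncated to $[0,c]$.

For the side tank, let $z_w(y)$ be the total deposit in the first $y$ moves of a light child $w$, modulo $s+1$. Consider the period during which $x_v=x$. Let $\sigma_v(x)$ be the level of the side tank at its start, $\zeta_w(x)$ the value of $z_w$ at its start, and $\delta_w(x)$ the total deposit by $w$ during it. Put
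\[
\psi_v=\sigma_v(x_v)+\sum_w\min\big\{\delta_w(x_v),\ (z_w(x_w)-\zeta_w(x_v))\bmod(s+1)\big\},
\]
where $w$ runs over the light children. Since $\sigma_v(x)+\sum_w\delta_w(x)\leq s$, we have $0\leq\psi_v\leq s$ at every profile.

The potential $\Phi=-\sum_v(\chi_v+\psi_v)$ is a sum of vertex and edge terms. Along the schedule, $\chi_v$ and $\psi_v$ are the true levels, so each move is an improvement. Raising $x_v$ lowers $\chi_v$ by an amount in $[0,c]$, and raises the parent's $\chi$ by an amount in $[0,c]$. It changes $\psi_v$ and the parent's $\psi$ by at most $s$ each. Hence $\Phi$ changes by at most $c+2s$.

If the schedule is finite, so are the strategy sets. If $c=0$, then $x_v$ enters only through $\sigma_v$, $z_v$ and the $\zeta_w,\delta_w$. These take finitely many values, and we identify strategies on which they all agree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:every}.}\label{sec:every}
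Let $T$ be a breadth-first spanning tree of $G$, with all vertices light. Take $c=0$ and $s=2m$, and start with full side tanks. The root withdraws one unit at a time, and every other vertex withdraws $m+1$. Call a vertex \emph{ready} if its tank covers its withdrawal. As long as there are ready vertices, move one of least depth. Its parent is not ready, and so holds at most $2m$ after the deposit. This is therefore a schedule, and Lemma~\ref{lem:realize} applies.

Let $N_v$ be the number of moves by $v$. We may assume that $N_k<\infty$. A tank that is drawn from finitely often can take only finitely many deposits, so by induction every $N_v$ is finite. Each level is thus eventually constant. No vertex remains ready forever, as that would force infinitely many moves at bounded depth. So each final level is at most $m$, and
\[
N_k\geq m\Big(1+\sum_wN_w\Big),\qquad N_v\geq\frac m{m+1}\Big(1+\sum_wN_w\Big)\quad(v\neq k),
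\]
where the sums run over children. Iterating gives the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:threshold}.}
We need a schedule in which a typical move empties an almost full main tank.

\begin{lemma}\label{lem:batch}
Let $\ell\geq3$ and $c\geq\ell^2$ be integers, and let $s=3\ell$. Suppose that $T$ is finite and has $n$ vertices at depth $R\geq1$, each with at most $h$ light vertices on its path to the root. Then there is a finite $(c,s)$-schedule in which no vertex ever holds more than $c$ in total, and the number of moves by the root is at least
\[
n\exp\Big(-\frac{(\ell+1)R}{\ell(c-\ell)}-\frac{3h}\ell\Big).
\]
\end{lemma}

\begin{proof}
Start with full side tanks and empty main tanks. Put $b_v=c$ for heavy $v$ and $b_v=s$ for light $v$. Working up from the leaves, we schedule the subtree of each $v$, and divide the deposits of $v$ into consecutive \emph{batches} of total size at most $b_v$. Empty batches are ignored.

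The vertex $v$ first empties its side tank, whose contents count as its first input batch. Then the schedules of its children are run one after another, light children first. After each batch, they pause while $v$ empties the tank that received it. Thus $v$ never holds more than one batch.

The root empties batches one unit at a time. Call $v$ a \emph{relay} if it is heavy and its depth is not divisible by $\ell$. A relay empties each batch from a heavy child in a single move, and the resulting deposit is a batch. All other input batches of non-root vertices are \emph{repacked}: if $p$ units remain in the input batch and there is room for $\rho\geq1$ in the current output batch, then $v$ withdraws $\min(p,\rho+1)$. An output batch is closed when it is full or when the repacking ends.

Suppose that $v$ deposits $E_v$ units in $n_v$ batches. For light $v$ put $j_v=1$. For heavy $v$, let $j_v\leq\ell$ be the distance to its nearest proper ancestor that is not a relay. We bound $X_v=E_v-j_vn_v$ from below.

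If $v$ relays the batches of $w$, then $j_w=j_v+1$, so these batches contribute at least $E_w-n_w-j_vn_w=X_w$ to $X_v$.

If $v$ repacks the batches of $w$, then $j_w=1$. So the amount to be repacked, minus the number of batches in which it arrives, is $Y=s-1+\sum X_w$, summed over these children. Let $E$ be the resulting output. Each repacking move exhausts an input batch or fills an output batch, so $E\geq Y-E/b_v$. There are at most $E/b_v+1$ output batches. The contribution to $X_v$ is therefore at least
\[
E\Big(1-\frac{j_v}{b_v}\Big)-j_v\geq\theta_vY-\ell,\qquad\text{where }\theta_v=\frac{b_v-j_v}{b_v+1}\geq\frac12.
\]
Since $(s-1)/2\geq\ell+1$, we obtain
\[
X_v\geq1+\sum_{w\text{ relayed}}X_w+\theta_v\sum_{w\text{ repacked}}X_w.
\]

The root moves at least $\sum_wX_w$ times, summed over its children. Each vertex at depth $R$ contributes at least the product of $\theta_v$ over the ancestors $v$ at which its branch is repacked. At most $h$ of these are light, and for them $\log(1/\theta_v)\leq2/(s-1)\leq1/\ell$. At most $R/\ell+h$ are heavy, and for them $\log(1/\theta_v)\leq(\ell+1)/(c-\ell)\leq2/\ell$. The bound follows.
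\end{proof}

If $K<\kappa$, the series in Theorem~\ref{thm:exact} converges. Hence $K_c\geq\kappa$.

For the upper bound, take $\ell=\lceil\sqrt\kappa\rceil+5$, $c=\ell^2$ and $s=3\ell$. Then $K=c+2s$ is at most $(\sqrt\kappa+9)^2$. Since $\log\gamma>1/\kappa$, there are infinitely many $R$ with $S_R\geq e^{R/\kappa}$. For such an $R$, let $T$ be a breadth-first tree of the ball of radius $R$ around $k$.

We use the heavy-light decomposition of Sleator and Tarjan~\cite{ST}: at each vertex, one child whose subtree has the most vertices of depth $R$ is heavy, and the others are light. Passing to a light child at least halves this number, so we may take $h=\log_2S_R$. Lemmas~\ref{lem:realize} and~\ref{lem:batch} give
\[
\log U_K(G,k)\geq\Big(1-\frac5\ell\Big)\log S_R-\frac{(\ell+1)R}{\ell(c-\ell)}\geq\frac R\ell\Big(\frac{\ell-5}\kappa-\frac{\ell+1}{\ell(\ell-1)}\Big).
\]
The last bracket is positive, because
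\[
\kappa\,\frac{\ell+1}{\ell-5}\leq\kappa+6\sqrt\kappa<\ell(\ell-1).
\]
Letting $R\to\infty$ gives $U_K(G,k)=\infty$. \qed

\section{Games with bounded local potentials.}

We return to the hypotheses of~\cite{BT}. Let $D\geq2$ and $M\geq1$ be integers. In a \emph{$(D,M)$-game}, each player lies in at most $D$ maximal cliques of $G$, and $\Phi=\sum_C\Phi^C$. Here $C$ runs over the maximal cliques, and $\Phi^C$ is a function of the strategies in $C$ with values in $\{-M,\ldots,M\}$. Put
\[
Q=\begin{cases}(D-1)M+1&\text{if $D$ is odd,}\\ DM&\text{if $D$ is even.}\end{cases}
\]

\begin{theorem}\label{thm:DM}
Along any better-response path of a $(D,M)$-game, $k$ updates at most $2DM\sum_{r\geq0}(1-1/Q)^rS_r$ times.
\end{theorem}

\begin{theorem}\label{thm:DMsharp}
There is a $(D,M)$-game, on a graph with $S_r=O(\xi^r)$, that has better-response paths with arbitrarily many updates by $k$, where
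\begin{enumerate}
\item $\xi=(1-1/Q)^{-1}$ if $D$ is odd;
\item $\xi=1+1/Q+O(Q^{-3/2})$ if $D$ is even and $Q\geq9$.
\end{enumerate}
\end{theorem}

Thus for odd $D$ the base $1-1/Q$ cannot be lowered, whatever constant precedes the sum.

\subsection{Proof of Theorem~\ref{thm:DM}.}
Assume that the series converges. Let $\mu=1-1/Q$, and, following~\cite{BT}, put $\Theta=\sum_C\mu^{d(k,C)}\Phi^C$, where $d$ is the graph distance.

Consider an update by a player at distance $r\geq1$. Suppose that $j$ of her cliques are at distance $r-1$; the others are at distance $r$. Let $\alpha$ be the total loss on the first kind and $\beta\geq\alpha+1$ the total gain on the second. Then
\[
\alpha\leq\min\{2Mj,\ 2M(D-j)-1\}\leq Q-1.
\]
So $\Theta$ changes by $\mu^{r-1}(\mu\beta-\alpha)\geq\mu^{r-1}(Q-1-\alpha)/Q\geq0$. An update by $k$ raises $\Theta$ by at least one. At most $DS_r$ cliques are at distance $r$, so the values of $\Theta$ lie in an interval of length $2DM\sum_r\mu^rS_r$. \qed

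\subsection{Proof of Theorem~\ref{thm:DMsharp}.}
Let $T$ be a rooted tree with $\lceil\xi^r\rceil$ nodes at depth $r$, each having one or two children. To each node we assign a fixed number of players and of tanks of capacity $2M$. Each player is attached to at most $D$ tanks, belonging to her node or its parent, and each tank is attached to at least two players. A player may reset her tanks to any levels in $\{0,\ldots,2M\}$ that lower their total. We first find such a system in which some player at the root can move arbitrarily often, and then turn it into a game.

\smallskip
\emph{Odd $D=2j+1$.} Each node $v$ has an array of tanks with $j$ rows and $j+1$ columns, all initially full. For each row $\alpha$ and column $\beta$ it has a player, attached to row $\alpha$ of $v$ and to column $\beta$ of its parent. The rows of a node take turns, in rounds of $j$ moves. The node is \emph{ready} if the row whose turn it is holds at least $Q=2Mj+1$.

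At each step a ready node of least depth withdraws $Q$ from that row. It empties the partly filled tank first, if there is one, and then draws on the full tanks from left to right. So no row ever has two partly filled tanks. Unless the node is the root, it also fills an empty column of its parent, which takes $Q-1$ units. A single player can do all of this.

We check that an empty column exists. If a node is ready at the start of a round and its rows are identical, then it stays ready throughout the round and receives no deposit. Its rows are then identical again at the end. By induction, a node that is not ready has identical rows. Each holds at most $2Mj$ and has at most one partly filled tank, so some column is empty.

In particular, a node that is not ready holds at least $2Mj=Q-1$ less than it did initially. If the root moved finitely often, the argument of Section~\ref{sec:every} would give $QN_v\geq(Q-1)(1+\sum_wN_w)$ at every node. This is impossible, since $\sum_r\xi^{-r}\lceil\xi^r\rceil=\infty$.

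\smallskip
\emph{Even $D=2j$.} Each node $v$ has players $(v,\alpha)$ and tanks $(v,\alpha,\beta)$, for $\alpha,\beta\in\Z_j$. The tank $(v,\alpha,\beta)$ is attached to $(v,\alpha)$, and to $(w,\beta)$ for each child $w$.

Apply Lemma~\ref{lem:batch} to $T$ truncated at depth $R$, with all vertices heavy, $c=Q$ and $\ell=\lfloor\sqrt Q\rfloor$. The root's number of moves tends to infinity with $R$ provided that
\[
\log\xi>\frac{\ell+1}{\ell(Q-\ell)}=\frac1Q+O(Q^{-3/2}),
\]
and we choose $\xi\leq2$ accordingly. For each integer $e\in[0,Q]$, fix a splitting $e=\sum_{\alpha\in\Z_j}e_\alpha$ into integers in $[0,2M]$. When $v$ holds $e$ in total, put $e_{\alpha+\beta}$ in the tank $(v,\alpha,\beta)$. A move of $v$ is simulated by letting each of its $j$ players reset her tanks to their new levels. Each of them lowers her total by one.

\smallskip
\emph{From tanks to cliques.} The incidence graph of players and tanks is bipartite and has bounded degree. We remove its short cycles by a standard covering construction. Color its edges with finitely many colors, say $q$, so that the edges of each cycle of length $4$ or $6$ have distinct colors. Replace each vertex $x$ by copies $(x,y)$, $y\in\Z_2^q$. An edge $xx'$ of color $i$ joins $(x,y)$ to $(x',y')$, where $y'$ is $y$ with coordinate $i$ flipped.

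A cycle of length $4$ or $6$ in the cover would project to a cycle of the same length, along which the flips cannot cancel. So there is none. Each copy of a tank is attached to exactly one copy of each of its players. Hence a sequence of moves lifts to the cover, by letting all copies of each mover move in turn.

Join two players of the cover if they share a tank. Two players share at most one tank, and every triangle lies in a tank, so the maximal cliques are exactly the tanks. Let $k$ be a copy of a root player who moves arbitrarily often, and let $G$ be her component. Then $S_r=O(\xi^r)$.

Finally, we use an additive encoding, as in~\cite{Balliu}. A strategy of $i$ assigns a residue $a_{i,C}$ modulo $2M+1$ to each of her tanks $C$, and
\[
\Phi^C=M-\Big(\sum_{i\in C}a_{i,C}\bmod(2M+1)\Big).
\]
The bracket represents the level of $C$. Each player can set the levels of her tanks freely, and lowering their total is a better response. \qed

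\section{Convergence on infinite graphs.}

Under the hypotheses of~\cite{BT}, subexponential growth forces each player's strategy to converge. Our bounds show that this condition characterizes convergence.

\begin{theorem}\label{thm:iff}
For a connected, locally finite graph $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has subexponential growth.
\item For every $K$, every player updates finitely often along every better-response path of every $K$-game on $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\gamma\leq1$, the series in Theorem~\ref{thm:exact} converges for every $K$ and $k$. If $\gamma>1$, the series in Theorem~\ref{thm:every} diverges for large $m$.
\end{proof}

\appendix
\section{Trees with long unbranched segments.}\label{sec:trees}

Here we prove Theorem~\ref{thm:trees}. Let $K$ be large and $m=\lfloor\sqrt K\rfloor$. Constants in $O(\cdot)$ are absolute, and those in $O_K(\cdot)$ depend only on $K$.

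Consider a better-response path of a $K$-game on a finite tree. In the notation of Section~\ref{sec:upper}, the \emph{slack} of a move is $Kg-p\geq0$. The next lemma shows that a long unbranched segment forces some slack.

\begin{lemma}\label{lem:slack}
Let $v_0,\ldots,v_{3m+1}$ be a path leading away from $k$, where $v_1,\ldots,v_{3m}$ have degree two. Let $\Gamma_r$ and $Z_r$ be the total gain and total slack of the moves of $v_r$. For an absolute constant $\eta>0$,
\[
\sum_{r=1}^{3m}Z_r\geq\eta K\Gamma_1-K^3.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1]{BT}, the potential of a finite graphical potential game is a sum of functions on maximal cliques, which here are edges. Let $f_r$ be the function on the edge $v_rv_{r+1}$. For $1\leq r\leq3m$, put $\varphi_r(x,a,y)=f_{r-1}(x,a)+f_r(a,y)$. For fixed $x$ and $y$, its values lie in an interval of length $K$.

Virtual gains can be defined using any reference profile $o$: for a move of $v_r$, let $p$ be the increment of $\varphi_r(o_{r-1},\cdot,a_{r+1})$. Let $P_r=K\Gamma_r-Z_r$ be their sum. Changing the reference changes $P_r$ by a telescoping sum, of absolute value at most $2K$. For $1\leq r<3m$ put
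\[
e_r=\varphi_r(o_{r-1},o_r,a_{r+1})-\varphi_r(o_{r-1},a_r,a_{r+1})\in[-K,K].
\]
A move of $v_r$ lowers $e_r$ by $p$, a move of $v_{r+1}$ raises it by $p-g$, and no other move affects it.

For now let $o$ be the initial profile, and set $H=K^3+\sum_{r=1}^{3m}(Z_r+\Gamma_r)$. Since $|P_r-P_{r+1}+\Gamma_{r+1}|\leq2K$, we have $K|\Gamma_r-\Gamma_1|=O(H)$ for all $r$.

\smallskip
\emph{Step 1: waves.} A \emph{wave} $t$ is a sequence of moves $t_{3m},\ldots,t_1$ by $v_{3m},\ldots,v_1$, occurring in this order, such that neither $v_r$ nor $v_{r+1}$ moves between $t_{r+1}$ and $t_r$. Distinct waves are disjoint and occur in the same order at each vertex. Number them $1,\ldots,W$.

A run of $j$ moves by $v_r$, uninterrupted by $v_{r+1}$, has total virtual gain at most $K$, and so has slack at least $(j-1)K$. Hence, among the moves of these two players, all but at most $Z_r/K+1$ moves of $v_r$ directly follow a move of $v_{r+1}$. Also, $v_1$ moves at least $P_1/K=\Gamma_1-Z_1/K$ times. Tracing her moves outwards gives $W\geq\Gamma_1-O(H/K)$, and so
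\begin{equation}\label{eq:waves}
0\leq\Gamma_r-W=O(H/K)\qquad\text{for all }r.
\end{equation}
We will show that $KW=O(H)$, and may assume that $W\geq1$.

\smallskip
\emph{Step 2: a good reference.} For moves $\sigma,\tau$ of $v_r$, let $\varphi=\varphi_r(x,\cdot,y)$, where $x$ is the strategy of $v_{r-1}$ during $\sigma$ and $y$ is that of $v_{r+1}$ during $\tau$. Write the increments of $\varphi$ under the strategy changes $\tau$ and $\sigma$ as $K-\delta^+$ and $-K+\delta^-$, respectively. Then $\delta^\pm\geq0$. The value of $\varphi$ is within $\delta^+$ of its maximum at the strategy adopted in $\tau$, and within $\delta^-$ of its maximum at the strategy abandoned in $\sigma$.

For fixed $\sigma$, a change of reference gives $\sum_\tau\delta^+\leq Z_r+2K$. For fixed $\tau$, the increment of $\varphi$ under $\sigma$ is $g-p$ plus the increment of $\varphi_r(o_{r-1},\cdot,y)$. The latter increments telescope, so $\sum_\sigma\delta^-\leq Z_r+\Gamma_r+K$.

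Each wave $s$ defines a reference, in which $v_r$ plays the strategy she abandons in $s_r$. Let $e_r(s,t)$ be the value of $e_r$, for this reference, just after the move $t_r$. For $2\leq r<3m$, taking $\sigma=s_r$ and $\tau=t_r$ gives $|e_r(s,t)|\leq\delta^++\delta^-$. Averaging over $s$, we find a wave $s$ with
\[
\sum_{t=1}^W\ \sum_{r=2}^{3m-1}|e_r(s,t)|=O(H).
\]

\smallskip
\emph{Step 3: counting modulo $K$.} In this step we use the reference given by $s$. The total slack is still $O(H)$, so there are $\alpha\in[2,m]$ and $\beta\in[2m,3m]$ with $Z_\alpha+Z_\beta=O(H/m)$. Let $P_r(t)$, $\Gamma_r(t)$ and $Z_r(t)$ be the sums over the moves of $v_r$ up to and including $t_r$. Then
\[
e_r(s,t)=\mathrm{const}-P_r(t)+P_{r+1}(t)-\Gamma_{r+1}(t),
\]
and $P_r(t)\equiv-Z_r(t)\pmod K$. Thus $E(t)=\sum_{\alpha\leq r<\beta}e_r(s,t)$ satisfies, modulo $K$,
\[
E(t)\equiv\mathrm{const}+Z_\alpha(t)-Z_\beta(t)-\sum_{\alpha<r\leq\beta}(\Gamma_r(t)-t)-(\beta-\alpha)t.
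\]
The functions $Z_\alpha(t)$, $Z_\beta(t)$ and $\Gamma_r(t)-t$ appearing here are nonnegative and nondecreasing. Let $Y(t)$ be their sum. By \eqref{eq:waves}, $Y(W)=O(H/m)$.

Choose an integer $n=O(m)$ with $K/3\leq(\beta-\alpha)n\leq2K/3$. Comparing the congruences at $t$ and $t+n$ gives
\[
K/3\leq|E(t)|+|E(t+n)|+Y(t+n)-Y(t).
\]
Summing over $1\leq t\leq W-n$ gives $(W-n)K/3\leq O(H)+nY(W)=O(H)$. Hence $KW=O(H)$.

\smallskip
By \eqref{eq:waves}, $K\Gamma_r=O(H)$ for all $r$. For large $K$ this implies $\sum_r\Gamma_r\leq H/2$. So, with the original reference, $H\leq2(K^3+\sum_rZ_r)$, and the lemma follows from $K\Gamma_1=O(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $L=3m+1$, $\lambda=1-1/K$ and
\[
\gamma=\lambda^{-1}\Big(1+\frac\eta{4K}\Big)^{1/L}.
\]
For large $K$ we have $\gamma^L\leq2$ and $\lambda^L\geq1/2$. Take a tree with $S_{iL}=\lceil\gamma^{iL}\rceil$, in which vertices at depths divisible by $L$ have one or two children and all others have one. Its growth rate is $\gamma$, so $1/\kappa=1/K+\Theta(K^{-3/2})$ and $\kappa=K-\Theta(\sqrt K)$. It suffices to show that $U_K(G,k)<\infty$.

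Given a finite better-response path, restrict the game to a ball that contains all movers and whose radius $R$ is a multiple of $L$. Let $P_r$, $\Gamma_r$ and $Z_r$ again denote totals over all players at distance $r$. Then \eqref{eq:rec} reads
\[
P_j\leq KS_j+\lambda P_{j+1}-Z_{j+1}/K.
\]
Let $j<R$ be a multiple of $L$. Iterating $L$ times gives
\[
P_j\leq O_K(S_{j+L})+\lambda^LP_{j+L}-\frac1{2K}\sum_{r=j+1}^{j+3m}Z_r.
\]
By Lemma~\ref{lem:slack}, applied to each segment, the last sum is at least $\eta K\Gamma_{j+1}-K^3S_{j+L}$. By \eqref{eq:rec}, $K\Gamma_{j+1}\geq P_j-KS_j$. Therefore
\[
P_j\leq O_K(S_{j+L})+qP_{j+L},\qquad\text{where }q=\frac{\lambda^L}{1+\eta/(2K)}.
\]
Since $q\gamma^L<1$ and $P_R\leq KS_R$, we get $P_0=O_K(1)$. As $k$ updates at most $P_0$ times, the theorem follows.
\end{proof}

\end{document}
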